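\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title{Return time dimensions and measure dimensions:\\
a short proof of Mantica's inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mantica proved a system of inequalities between the generalized dimensions
of an ergodic measure and their analogues defined by return times. We give
a short, self-contained proof, under the same hypotheses and for every real
index $q$. After one change of measure, each nontrivial comparison concerns
a single power mean of order $q-1$. Kac's theorem controls the order $-1$,
and a count of neighbouring boxes controls the order $q$. The result follows
because power means increase with their order. The argument also proves the
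equality of box and ball dimensions of a measure for $q>0$, which the
original proof takes from the literature.
\end{abstract}

\section{Introduction: The Question and Earlier Work}
\label{secintro}

Let $X$ be a compact subset of Euclidean space ${\bf R}^n$, with a sigma
algebra $\mathcal A$ containing the Borel sets. Let $T:X\to X$ be
measurable, and let $\mu$ be an invariant ergodic probability measure.
Neither continuity nor invertibility of $T$ is assumed. For
$A\in\mathcal A$ put
\[
 \tau_A(x):=\inf\{m\ge1 : T^m(x)\in A\}.
\]
Kac's theorem \cite{kac} states that
\begin{equation}
 \int_A\tau_A\,d\mu=1\qquad\text{whenever }\mu(A)>0.
 \label{kac}
\end{equation}
It suggests estimating the generalized dimensions of $\mu$ with $1/\tau_A$
in the place of $\mu(A)$, as proposed by Grassberger \cite{grass} and by
Jensen {\em et al.} \cite{kada}. This substitution can change the answer
\cite{hlmv}. Mantica \cite[Theorem 3]{man} established a system of
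inequalities that remain true for every ergodic system. They relate four
families of dimensions, built from measures or return times, in balls or in
boxes. His theorem is the subject of this paper. For finer results under
stronger dynamical hypotheses, mostly on entrance times, see \cite{cu,caby}.

The proof in \cite{man} has three components. The first is the inclusion of
a box in a ball. The second is a set of moment inequalities, derived from
(\ref{kac}) in several ranges of the exponent, with a separate logarithmic
version for $q=1$. The third is the equality of the box and ball dimensions
of a measure for $q>0$. This is not proved in \cite{man}, which singles out
$0<q\le1$ as the nontrivial range and refers to Barbaroux, Germinet and
Tcheremchantsev \cite{bgt}. The range $q>1$ is treated in \cite{rie,guy}.
Ngai and Xu \cite{ngai} obtain a version in doubling metric spaces for
$q>0$, $q\ne1$, using specially selected packings when $q<1$. Comparisons
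up to constants between correlation integrals and box sums also appear in
\cite{loring}.

We show that the second and third components follow from the same
elementary step, with no case distinction other than the sign of $q$. The
tools are not new. Reading generalized dimensions as exponents of power
means is customary \cite{theiler}. The auxiliary measure is the escort
distribution of multifractal analysis \cite{chhabra,beck}. The count of
neighbouring boxes is standard, see \cite{rie}. The inclusions between boxes
and balls, and the use of Kac's theorem box by box, are as in \cite{man}.
Our contribution is the way in which they are combined.

\section{Definitions and Plan of the Paper}
\label{secdefs}

Write $B_\veps(x)$ for the ball in $X$ with centre $x$ and radius $\veps$;
open and closed balls work equally well. A {\em grid} $\theta$ is a choice
of origin and orthogonal axes. We fix an arbitrary one. For each $\veps>0$
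it tiles ${\bf R}^n$ by half-open cubes of side $\veps$, whose traces on $X$
we call boxes. Let $A_j$ be the boxes of positive measure. They are finite
in number and cover almost all of $X$. Let $\overline A_j$ be the trace of
the concentric cube of side $3\veps$, which consists of $3^n$ cubes of the
tiling. With $k:=2\sqrt n$,
\begin{equation}
 A_j\cup B_\veps(x)\subset\overline A_j\subset B_{k\veps}(x)
 \qquad\text{for }x\in A_j.
 \label{incl}
\end{equation}

Define four functions almost everywhere by setting, for $x\in A_j$,
\[
\begin{aligned}
 a^\veps_\mu(x)&:=\mu(A_j), &\qquad b^\veps_\mu(x)&:=\mu(B_\veps(x)),\\
 a^\veps_\tau(x)&:=1/\tau_{A_j}(x), & b^\veps_\tau(x)&:=1/\tau_{B_\veps(x)}(x).
\end{aligned}
\]
For $\sigma\in\{\mu,\tau\}$, the partition functions of \cite{man} are
\[
 \Gamma_\sigma(\veps,q)=\int(b^\veps_\sigma)^{q-1}d\mu,\qquad
 \Upsilon_\sigma(\theta,\veps,q)=\int(a^\veps_\sigma)^{q-1}d\mu.
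\]
In particular, $\Upsilon_\mu=\sum_j\mu(A_j)^q$. The {\em generalized
dimensions} $D^\pm_\sigma(q)$ and the {\em box dimensions}
$\Delta^\pm_\sigma(\theta,q)$ are the upper ($+$) and lower ($-$) limits, as
$\veps\to0$, of
\[
 \frac{\log\Gamma_\sigma(\veps,q)}{(q-1)\log\veps}
 \qquad\text{and}\qquad
 \frac{\log\Upsilon_\sigma(\theta,\veps,q)}{(q-1)\log\veps},
\]
respectively. At $q=1$ these quotients are replaced by
$\int\log b^\veps_\sigma\,d\mu/\log\veps$ and
$\int\log a^\veps_\sigma\,d\mu/\log\veps$. A divergent integral gives the
value $+\infty$.

Section \ref{secmeans} rewrites these definitions with power means and
introduces the change of measure. Sections \ref{secballs} and \ref{seckac}
apply it once each, and Section \ref{secmain} collects the theorem. For
completeness, the usual short proof of (\ref{kac}) follows the Conclusions.

\section{Power Means and a Change of Measure}
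\label{secmeans}

For a probability measure $\nu$ and a bounded, almost everywhere positive
function $f$, let
\[
 M^\nu_s(f):=\Big(\int f^s\,d\nu\Big)^{1/s}\quad(s\ne0),\qquad
 M^\nu_0(f):=\exp\int\log f\,d\nu .
\]
The integral can diverge only for $s\le0$, and the mean is then zero. We
write $M_s$ for $M^\mu_s$. Clearly $M^\nu_s(f)$ is nondecreasing in $f$. By
Jensen's inequality it is also nondecreasing in $s$ \cite[Chap.~VI]{hlp}:
\begin{equation}
 M^\nu_s(f)\le M^\nu_t(f)\qquad\text{for all real }s\le t.
 \label{mono}
\end{equation}

Enlarging a set cannot decrease its measure or delay a return to it. Hence
(\ref{incl}) gives, almost everywhere,
\begin{equation}
 0<a^\veps_\sigma\le b^{k\veps}_\sigma\le1,\qquad\sigma=\mu,\tau,
 \label{point}
\end{equation}
where $a^\veps_\tau>0$ because $\tau_{A_j}$ is integrable on $A_j$. As
$\veps$ is arbitrary, the means of all four functions are defined. For every
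real $q$, including $q=1$, the dimensions $D^\pm_\sigma(q)$ and
$\Delta^\pm_\sigma(\theta,q)$ are the upper and lower limits of
\begin{equation}
 \frac{\log M_{q-1}(b^\veps_\sigma)}{\log\veps}
 \qquad\text{and}\qquad
 \frac{\log M_{q-1}(a^\veps_\sigma)}{\log\veps}.
 \label{dims}
\end{equation}
Since $\log\veps<0$, {\em larger means give smaller dimensions}. The limits
are unchanged if a mean is multiplied by a positive constant, or is
evaluated at $k\veps$ instead of $\veps$.

Now fix $q$ and $\veps$, and drop the superscript $\veps$. From here on
$\nu$ is the probability measure
\begin{equation}
 d\nu:=\frac{a_\mu^{q-1}}{Z}\,d\mu,\qquad
 Z:=\int a_\mu^{q-1}d\mu=\sum_j\mu(A_j)^q.
 \label{escort}
\end{equation}
The function $a_\mu$ takes finitely many positive values, so $0<Z<\infty$,
and $1/a_\mu$ and $\log a_\mu$ are bounded.

\begin{lemma}
\label{lemratio}
For every bounded, almost everywhere positive $f$,
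\[
 \frac{M_{q-1}(f)}{M_{q-1}(a_\mu)}=M^\nu_{q-1}(f/a_\mu).
\]
\end{lemma}

\begin{proof}
By (\ref{escort}),
$\int(f/a_\mu)^{q-1}d\nu=\int f^{q-1}d\mu\big/\int a_\mu^{q-1}d\mu$, which
is the claim for $q\ne1$. For $q=1$ we have $\nu=\mu$ and
$\log(f/a_\mu)=\log f-\log a_\mu$.
\end{proof}

The advantage of the right-hand side is that (\ref{mono}) lets us replace
the order $q-1$ by a more convenient one, while $\nu$ stays fixed.

\section{Boxes versus Balls}
\label{secballs}

For the measure of balls, the convenient order is $q$.

\begin{proposition}
\label{propballs}
For every real $q$ and $\sigma=\mu,\tau$, one has
$D^\pm_\sigma(q)\le\Delta^\pm_\sigma(\theta,q)$. If $q>0$, then
$D^\pm_\mu(q)=\Delta^\pm_\mu(\theta,q)$.
\end{proposition}

\begin{proof}
The first assertion follows from (\ref{point}) and (\ref{dims}).

Let $q>0$. The measure of $\overline A_j$ is at most $3^n$ times that of
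the heaviest box in it, and each box lies in at most $3^n$ of the sets
$\overline A_j$. Therefore $\sum_j\mu(\overline A_j)^q\le3^{nq}\,3^nZ$.
Since $b_\mu\le\mu(\overline A_j)$ on $A_j$,
\[
 \int\Big(\frac{b_\mu}{a_\mu}\Big)^qd\nu
 =\frac1Z\sum_j\frac1{\mu(A_j)}\int_{A_j}b_\mu^q\,d\mu
 \le\frac1Z\sum_j\mu(\overline A_j)^q\le3^{n(q+1)}.
\]
By Lemma \ref{lemratio} and (\ref{mono}),
\begin{equation}
 \frac{M_{q-1}(b_\mu)}{M_{q-1}(a_\mu)}=M^\nu_{q-1}(b_\mu/a_\mu)
 \le M^\nu_q(b_\mu/a_\mu)\le3^{n(1+1/q)}.
 \label{key}
\end{equation}
The bound does not depend on $\veps$, so (\ref{dims}) gives
$D^\pm_\mu(q)\ge\Delta^\pm_\mu(\theta,q)$.
\end{proof}

\section{Return Times versus Measures of Boxes}
\label{seckac}

For return times to boxes, the convenient order is $-1$.

\begin{proposition}
\label{propkac}
One has $\Delta^\pm_\tau(\theta,q)\le\Delta^\pm_\mu(\theta,q)$ for $q\ge0$,
and $\Delta^\pm_\tau(\theta,q)\ge\Delta^\pm_\mu(\theta,q)$ for $q\le0$.
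\end{proposition}

\begin{proof}
By Kac's theorem,
\[
 \int\frac{a_\mu}{a_\tau}\,d\nu
 =\frac1Z\sum_j\mu(A_j)^q\int_{A_j}\tau_{A_j}\,d\mu=1,
\]
that is, $M^\nu_{-1}(a_\tau/a_\mu)=1$. By Lemma \ref{lemratio} and
(\ref{mono}), the ratio
\[
 \frac{M_{q-1}(a_\tau)}{M_{q-1}(a_\mu)}=M^\nu_{q-1}(a_\tau/a_\mu)
\]
is at least one when $q-1\ge-1$, and at most one when $q-1\le-1$. Now apply
(\ref{dims}).
\end{proof}

\section{Putting the Pieces Together: Main Theorem and Comments}
\label{secmain}

The two propositions contain the whole of \cite[Theorem 3]{man}.

\begin{theorem}[Mantica]
\label{teomain}
Let $(X,T,\mathcal A,\mu)$ be ergodic, with $X\subset{\bf R}^n$ compact. For
every grid $\theta$, and for upper and lower dimensions alike,
\begin{align}
 &D^\pm_\tau(q)\le\Delta^\pm_\tau(\theta,q)\le
   \Delta^\pm_\mu(\theta,q)=D^\pm_\mu(q) &&\text{if }q>0,\label{t1}\\
 &\Delta^\pm_\tau(\theta,q)\ge\Delta^\pm_\mu(\theta,q)\ge D^\pm_\mu(q)
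   &&\text{if }q\le0,\label{t2}\\
 &\Delta^\pm_\tau(\theta,q)\ge D^\pm_\tau(q) &&\text{if }q\le0,\label{t3}\\
 &\Delta^\pm_\tau(\theta,0)=\Delta^\pm_\mu(\theta,0).\label{t4}
\end{align}
\end{theorem}

\begin{proof}
Every relation between a $D$ and a $\Delta$ is in Proposition
\ref{propballs}. Every relation between $\Delta_\tau$ and $\Delta_\mu$ is in
Proposition \ref{propkac}, both halves of which apply at $q=0$.
\end{proof}

We add three comments, none of which is needed for the proof.

First, one can see directly why the range $0<q<1$ causes no difficulty.
There the first inequality in (\ref{key}), written in terms of $\mu$, is a
single application of H\"older's inequality:
\[
 \int a_\mu^{q-1}d\mu\le
 \Big(\int b_\mu^{q-1}d\mu\Big)^{q}
 \Big(\int\frac{b_\mu^q}{a_\mu}\,d\mu\Big)^{1-q}.
\]
The last integral is at most a constant times the left-hand side, and is
absorbed by it. Boxes much lighter than their neighbours therefore never
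have to be identified or removed.

Second, (\ref{t1}) and (\ref{t3}) hold for every invariant probability
measure. Without ergodicity one still has $\int_A\tau_A\,d\mu\le1$, by
(\ref{tele}) below. This gives (\ref{point}) and
$M^\nu_{-1}(a_\tau/a_\mu)\ge1$, which is all that these two statements
require.

Third, Theorems 1 and 2 of \cite{man} state that the functions
$\bar a^\veps_\mu:=\mu(\overline A_j)$ and
$\bar a^\veps_\tau:=1/\tau_{\overline A_j}$, defined on each $A_j$, yield
$D^\pm_\sigma(q)$ for every $q$. In the present notation Mantica's argument
takes one line: by (\ref{incl}),
$b^\veps_\sigma\le\bar a^\veps_\sigma\le b^{k\veps}_\sigma$. For examples
of strict inequality in Theorem \ref{teomain}, which we do not reconsider,
see \cite{man}.

\section{Conclusions}

Under the measure $\nu$, the dynamics enters Theorem \ref{teomain} through
one mean of order $-1$, and the geometry through the inclusions
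(\ref{incl}) and one mean of order $q$. The dimensions are read at the order
$q-1$. The inequality between $\Delta_\tau$ and $\Delta_\mu$ changes
direction at $q=0$ because $q-1$ crosses $-1$ there. The value $q=1$ and the
interval $(0,1)$ need no estimates of their own, and no result of dimension
theory has to be quoted.

\section{Proof of Kac's Theorem}
\label{secproofkac}

The following telescoping argument is classical; compare \cite{kac,peters}.
Let $\mu(A)>0$ and $E_m:=\{x\in X:\tau_A(x)>m\}$. Then $E_0=X$ and
$E_{m+1}=T^{-1}(E_m\setminus A)$, so invariance gives
$\mu(E_m\cap A)=\mu(E_m)-\mu(E_{m+1})$. With $E:=\bigcap_mE_m$,
\begin{equation}
 \int_A\tau_A\,d\mu=\sum_{m\ge0}\mu(E_m\cap A)=1-\mu(E).
 \label{tele}
\end{equation}
Since $E\subset T^{-1}E$ and these sets have equal measure, ergodicity
forces $\mu(E)\in\{0,1\}$. The left-hand side of (\ref{tele}) is at least
$\mu(A)>0$. Hence $\mu(E)=0$, which proves (\ref{kac}). \qed

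\begin{thebibliography}{99}

\bibitem{bgt} J.-M. Barbaroux, F. Germinet and S. Tcheremchantsev,
{\em Generalized fractal dimensions: equivalences and basic properties},
J. Math. Pures Appl. {\bf 80} (2001) 977--1012. (Cited as described in
\cite{man,ngai}.)

\bibitem{beck} C. Beck and F. Schl\"ogl, ``Thermodynamics of Chaotic
Systems'', Cambridge University Press (1993).

\bibitem{caby} T. Caby, D. Faranda, G. Mantica, S. Vaienti and P. Yiou,
{\em Generalized dimensions, large deviations and the distribution of rare
events}, arXiv:1812.00036.

\bibitem{cu} J.-R. Chazottes and E. Ugalde, {\em Entropy estimation and
fluctuations of hitting and recurrence times for Gibbsian sources},
Discrete Contin. Dyn. Syst. Ser. B {\bf 5} (2005) 565--586.

\bibitem{chhabra} A. Chhabra and R. V. Jensen, {\em Direct determination of
the $f(\alpha)$ singularity spectrum}, Phys. Rev. Lett. {\bf 62} (1989)
1327--1330.

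\bibitem{grass} P. Grassberger, {\em Generalized dimensions of strange
attractors}, Phys. Lett. A {\bf 97} (1983) 227--230.

\bibitem{guy} M. Guysinsky and S. Yaskolko, {\em Coincidence of various
dimensions associated with metrics and measures on metric spaces},
Discrete Contin. Dyn. Syst. {\bf 3} (1997) 591--603.

\bibitem{hlp} G. H. Hardy, J. E. Littlewood and G. P\'olya,
``Inequalities'', 2nd ed., Cambridge University Press (1952).

\bibitem{hlmv} N. Haydn, J. Luevano, G. Mantica and S. Vaienti,
{\em Multifractal properties of return time statistics}, Phys. Rev. Lett.
{\bf 88} (2002) 224502.

\bibitem{kada} M. H. Jensen, L. P. Kadanoff, A. Libchaber, I. Procaccia and
J. Stavans, {\em Global universality at the onset of chaos: results of a
forced Rayleigh--B\'enard experiment}, Phys. Rev. Lett. {\bf 55} (1985)
2798--2801.

\bibitem{kac} M. Kac, {\em On the notion of recurrence in discrete
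stochastic processes}, Bull. Amer. Math. Soc. {\bf 53} (1947) 1002--1010.

\bibitem{loring} T. A. Loring, {\em R\'enyi dimension and Gaussian
filtering II}, arXiv:math/0701795.

\bibitem{man} G. Mantica, {\em The global statistics of return times: return
time dimensions versus generalized measure dimensions}, J. Stat. Phys.
{\bf 138} (2010) 701--727; arXiv:0907.4684. (Theorem numbers refer to the
arXiv text.)

\bibitem{ngai} S.-M. Ngai and Y. Xu, {\em Existence of $L^q$-dimension and
entropy dimension of self-conformal measures on Riemannian manifolds},
arXiv:2201.02952.

\bibitem{peters} K. Petersen, ``Ergodic Theory'', Cambridge University Press
(1989).

\bibitem{rie} R. H. Riedi, {\em An improved multifractal formalism and
self-similar measures}, J. Math. Anal. Appl. {\bf 189} (1995) 462--490.

\bibitem{theiler} J. Theiler, {\em Estimating fractal dimension}, J. Opt.
Soc. Am. A {\bf 7} (1990) 1055--1073.

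\end{thebibliography}
\end{document}
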